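\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Decidability of Isomorphism between Branch Groups Generated by Bounded Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The isomorphism problem is undecidable for groups generated by finite automata. We prove that it is decidable for regular branch groups generated by bounded automata, a class containing the Grigorchuk and Gupta--Sidki groups. We first show that every isomorphism between two such groups is induced by a finite transducer, and we give a computable bound on the number of states that it uses in the long run. We then show that, if the groups are isomorphic, some isomorphism reaches these states within a computable number of steps.It follows also that these groups have locally finite outer automorphism groups. For self-replicating groups generated by bounded automata, branch or not, we decide conjugacy in the automorphism group of the tree.
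\end{abstract}

\section{Introduction}

One of the first questions about a family of finitely described groups is whether its members can be told apart. For groups generated by finite automata, the isomorphism problem was raised by Grigorchuk, Nekrashevych and Sushchanskii \cite{GNS}. In full generality it is undecidable, as follows from the constructions of \v Suni\'c and Ventura \cite{SV}. These constructions use affine groups, which are far from the examples that motivated the theory.

Many of those examples are regular branch groups generated by \emph{bounded} automata in the sense of Sidki \cite{Sid00}. This is the case for the first Grigorchuk group, the Gupta--Sidki groups, the Hanoi towers group on three pegs and the iterated monodromy group of $z^2+i$. Such groups appear in the study of torsion, growth, amenability and complex dynamics \cite{BGS,Nek05}. For bounded automata, the order problem \cite{BBSZ} and the finiteness problem \cite{BW} are decidable. To our knowledge the isomorphism problem has remained open, even for regular branch groups. We solve it for these groups (see Section~\ref{sec:basic} for the definitions).

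\begin{theo}\label{thm:main}
Let $G$ and $H$ be regular branch groups generated by bounded automata, possibly over different alphabets. It is decidable whether $G$ and $H$ are isomorphic as abstract groups.
\end{theo}

Earlier work on isomorphisms of branch groups concerns rigidity or particular families. An isomorphism is always induced by a homeomorphism between the boundaries of the trees \cite{Rub,LN}, and under further hypotheses it respects the trees \cite{LN,GW}. These results do not bound the complexity of the homeomorphism. Petschick classified the GGS-groups \cite{Pet}. Nekrashevych classified a Cantor family of three-generated groups \cite{Nek07}, where passing to the sections of a conjugating map already plays a role. For automorphisms of Higman--Thompson groups, the induced homeomorphism was shown to be finite-state in \cite{BCMNO}. We obtain such a statement, with a uniform bound, and with no assumption that the trees are respected.

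\begin{theo}\label{thm:finite}
Let $G$ and $H$ be regular branch groups generated by bounded automata. There are a computable constant $N_0$ and a set $\mathcal F$ of at most $N_0$ maps with the following property. If a homeomorphism $f$ induces an isomorphism from $H$ to $G$, then its local action $f_w$ belongs to $\mathcal F$ for all sufficiently long words $w$.
\end{theo}

The strategy comes from symbolic dynamics. To decide isomorphism of minimal substitution subshifts, Durand and Leroy \cite{DL}, building on Salo and T\"orm\"a \cite{ST}, renormalize a hypothetical factor map through the two substitutions. The resulting maps leave the original class, but their size eventually falls below a bound that does not depend on the initial map. A repetition is then carried back to the top level, and finitely many candidates remain to be tested.

Here renormalization consists in passing from $f$ to $f_w$. The uniform bound comes from the boundedness of the automata, and the return to the top level comes from branching. The return step is needed because the length from which $f_w\in\mathcal F$ cannot be bounded in terms of the groups. Indeed, the Grigorchuk group has infinitely many outer automorphisms \cite{GS}.

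Automorphism groups have been computed for several individual branch groups \cite{Sid87,GS,BS}. Theorem~\ref{thm:finite} gives a general statement.

\begin{cor}\label{cor:out}
If $G$ is a regular branch group generated by a bounded automaton, then $\Out(G)$ is locally finite.
\end{cor}

The renormalization argument itself does not use branching, and it yields two more results.

\begin{theo}\label{thm:conj}
Let $G,H\le\Aut(X^*)$ be self-replicating groups generated by bounded automata. It is decidable whether they are conjugate in $\Aut(X^*)$.
\end{theo}

\begin{cor}\label{cor:odo}
Isomorphism is decidable among the weakly branch self-replicating groups that are generated by bounded automata and contain a level-transitive element.
\end{cor}

Theorem~\ref{thm:conj} applies to the iterated monodromy groups of all post-critically finite polynomials \cite[Chapter 6]{Nek05}. Corollary~\ref{cor:odo} applies to those that are weakly branch. In degree two, this excludes only $z^2$ and $z^2-2$ \cite{BN08}. We do not settle the isomorphism problem for arbitrary groups generated by bounded automata.

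\subsection*{Organization of the paper}

Section~\ref{sec:basic} contains the definitions and the results we quote. In Section~\ref{sec:bounds} we compute the constants attached to a regular branch group. Section~\ref{sec:local} is devoted to renormalization and to the proof of Theorem~\ref{thm:finite}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:decide}, and Corollary~\ref{cor:out} in Section~\ref{sec:out}. Section~\ref{sec:selfrep} treats self-replicating groups. We end with some questions in Section~\ref{sec:open}.

\section{Basic materials}\label{sec:basic}

\subsection{Trees, sections and automata}

Alphabets are finite and have at least two letters. The set $X^*$ of words over $X$ is a rooted tree whose $n$th \emph{level} is $X^n$. Its boundary $X^\omega$ carries the product topology and the uniform product measure $\mu$. The sets $vX^\omega$ are the \emph{cylinders}, and $|v|$ is the \emph{depth} of $vX^\omega$.

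For $g\in\Aut(X^*)$, the \emph{section} $g|_v$ is defined by $g(v\xi)=g(v)\,g|_v(\xi)$. Thus $(gh)|_v=g|_{h(v)}h|_v$. We write $v*g$ for the automorphism that sends $v\xi$ to $vg(\xi)$ and fixes the complement of $vX^\omega$. For $G\le\Aut(X^*)$, we denote by $G_v$ the stabilizer of $v$, and we set $G^v=\{g|_v\mid g\in G_v\}$.

An \emph{automaton} is a finite set $S\subset\Aut(X^*)$ closed under taking sections. It is given by its transition table. We always assume that $1\in S=S^{-1}$. Products and equality of automorphisms belonging to automata are computable. The group $G=\langle S\rangle$ is closed under sections, and $|g|$ denotes word length with respect to $S$.

The group $G$, or a single automorphism, is \emph{level-transitive} if it acts transitively on every level. The group $G$ is \emph{self-replicating} if it is transitive on $X$ and $G^x=G$ for $x\in X$. It is then level-transitive, and $G^v=G$ for all $v$.

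Replacing $X$ by a power $X^i$ preserves all the properties considered in this paper.

\subsection{Bounded automata}

An automaton $S$ is \emph{bounded} if there is a constant $a_G$ such that, for all $n$,
\begin{equation}\label{eq:activity}
\#\{v\in X^n\mid s|_v\neq1\text{ for some }s\in S\}\le a_G .
\end{equation}
By \cite{Sid00}, this means that in the diagram of $S$ with the state $1$ removed, distinct cycles are disjoint and are not joined by a path. A path of given length in this diagram is therefore determined by its initial state, its first $|S|$ letters and its last $|S|$ letters. So we can take $a_G=|S||X|^{2|S|}$. Any automaton contained in $G=\langle S\rangle$ is again bounded.

\begin{theo}[\cite{BN03}; see {\cite[Section 3.9]{Nek05}}]\label{thm:contr}
A group $G$ generated by a bounded automaton is contracting: there is a finite set $\mathcal N\subset G$ such that, for every $g\in G$, we have $g|_v\in\mathcal N$ for all sufficiently long $v$.
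\end{theo}

\subsection{Branch groups and spatial isomorphisms}

Let $G$ be level-transitive and generated by an automaton. It is \emph{weakly branch} if every cylinder contains the support of a non-trivial element of $G$. A subgroup $K$ is \emph{branching} if $x*K\le K$ for all $x\in X$. The group $G$ is \emph{regular branch} if it has a branching subgroup of finite index. It is then weakly branch.

A conjugate of $x*k$ by an element of $G$ has the form $x'*k'$, with $k'$ conjugate to $k$ in $G$. Hence the normal core of a branching subgroup is branching, and we may take $K$ normal.

Let $G\le\Aut(X^*)$ and $H\le\Aut(Y^*)$. A \emph{spatial isomorphism} from $H$ to $G$ is a homeomorphism $f:Y^\omega\to X^\omega$ such that $fHf^{-1}=G$.

\begin{theo}[\cite{Rub,LN}; see {\cite[Section 2.10]{Nek05}}]\label{thm:rubin}
If $G$ and $H$ are weakly branch, every isomorphism $H\to G$ has the form $t\mapsto ftf^{-1}$ for some spatial isomorphism $f$.
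\end{theo}

\begin{lem}\label{lem:central}
If $L\ne1$ is a branching subgroup, then the identity is the only homeomorphism of the boundary that commutes with $L$.
\end{lem}

\begin{proof}
Any other homeomorphism moves some cylinder, defined by a word $v$, off itself. It then commutes with no non-trivial element of $v*L\le L$.
\end{proof}

\subsection{Data of computation}

A group $G$ is given by a bounded automaton $S$ generating it. The other hypotheses of our statements are promised. In particular, no branching subgroup is supplied.

By Theorem~\ref{thm:contr}, an exhaustive search finds a larger automaton in $G$, still denoted by $S$, and an integer $n_0$ such that
\begin{equation}\label{eq:half}
(ss')|_v\in S\qquad\text{for all }s,s'\in S\text{ and }v\in X^{n_0}.
\end{equation}
We make this replacement once and for all. Passing to sections at level $n_0$ then halves word length, rounding up. Hence
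\begin{equation}\label{eq:nucleus}
\text{for every }g\in G,\text{ we have }g|_v\in S\text{ for all sufficiently long }v.
\end{equation}
When two groups $G$ and $H$ are involved, we write $S_G,S_H$ and $a_G,a_H$.

\section{Bounds for regular branch groups}\label{sec:bounds}

In this section $G=\langle S\rangle\le\Aut(X^*)$ is a regular branch group generated by a bounded automaton.

\subsection{Branching subgroups and membership}

Describing branching by a finite quotient is a standard device; see \cite{BSZ}. We check that such a quotient can be found.

\begin{lem}\label{lem:findK}
One can compute a finite group $Q$ and an epimorphism $\pi:G\to Q$ whose kernel $K$ is branching.
\end{lem}

\begin{proof}
Let $F$ be the free group on the set $S$. The transition table defines formal sections $u|_v\in F$ of each $u\in F$, which are no longer than $u$. Let $N$ be the normal closure in $F$ of the words of length at most $3$ that are trivial in $G$. Formal sections of elements of $N$ belong to $N$. By \eqref{eq:half}, passing to formal sections at level $n_0$ halves length modulo $N$. So if $u$ is trivial in $G$, then all its formal sections at some level belong to $N$.

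Search for a finite quotient $\pi:F\to Q$, trivial on $N$, with the following two properties.
\begin{enumerate}
\item If $u$ fixes $X$ pointwise and $u|_x\in\ker\pi$ for all $x\in X$, then $u\in\ker\pi$.
\item For each $k$ in a finite generating set of $\ker\pi$ and each $x\in X$, some word of $\ker\pi$ represents $x*k$.
\end{enumerate}
The first property is a finite check in $(Q\wr\Sym(X))\times Q$. The second, when true, is confirmed by finding the words. Both hold for the quotient of $G$ by a normal branching subgroup of finite index, so the search halts.

If $u$ is trivial in $G$, applying the first property level by level towards the root gives $\pi(u)=1$. Thus $\pi$ factors through $G$. Its kernel in $G$ is branching by the second property.
\end{proof}

We keep the notation $Q,\pi,K$. Observe that $\prod_{v\in X^n}v*K\le K$ for every $n$.

\begin{lem}\label{lem:member}
Given an element $g$ of an automaton, it is decidable whether $g\in G$.
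\end{lem}

\begin{proof}
Let the automaton have $n$ states. A path of length $n$ meets a cycle, so each section of $g$ at level $n$ is also a section of $g$ at arbitrarily long words. If one of these sections is not in $S$, then $g\notin G$ by \eqref{eq:nucleus}. Otherwise $g\in G\wr\Sym(X^n)$. As $\prod_{v\in X^n}v*K\le G$, we have $g\in G$ if and only if the image of $g$ in the finite group $Q\wr\Sym(X^n)$ lies in the image of $G$.
\end{proof}

\subsection{Blocks}

A \emph{block} of $G$ is a non-empty clopen set $B\subset X^\omega$ such that, for every $g\in G$, either $gB=B$ or $gB\cap B=\emptyset$. A spatial isomorphism sends cylinders to blocks, which need not be cylinders. The next lemma says that blocks have finitely many shapes. It plays the role that recognizability plays in \cite{DL}.

\begin{lem}\label{lem:block}
Set $C=1+2^{|Q|^2}$. Let $B$ be a block, and write $B=vB'$, where $v$ is the longest common prefix of the points of $B$. Then $B'$ is a union of cylinders of depth $C$.
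\end{lem}

\begin{proof}
Put $c=C-1$ and fix a letter $x$. Consider the sets
\[
Z_n=\{(\pi(g),\pi(g|_{x^n}))\mid g\in G_{x^n}\}\subset Q\times Q .
\]
Multiplying $g$ by an element of $x^n*K$ changes $g|_{x^n}$ by an arbitrary element of $K$, and does not change $\pi(g)$. Therefore
\[
Z_{n+1}=\{(q,\pi(\gamma|_x))\mid \gamma\in G_x,\ (q,\pi(\gamma))\in Z_n\}.
\]
So $Z_n$ determines $Z_{n+1}$, and the sequence $(Z_n)$ is periodic from index $c$ on. Its first projections $\pi(G_{x^n})$ are non-increasing, hence constant for $n\ge c$.

The number of $K$-orbits on $X^n$ is the index of $\pi(G_{x^n})$ in $Q$, so it is constant for $n\ge c$. Thus the $K$-orbits on these levels are the full preimages of the $K$-orbits on $X^c$. In other words, the closure of any orbit $K\xi$ contains the cylinder of depth $c$ around $\xi$.

Now let $y\xi\in B'$, with $y\in X$. By the choice of $v$, some point of $B'$ starts with a letter other than $y$. The group $(vy)*K$ therefore fixes a point of $B$, and so it preserves $B$. Hence $B'$ contains $y\overline{K\xi}$, and with it the cylinder of depth $C$ around $y\xi$.
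\end{proof}

\section{Bounding the local actions of an isomorphism}\label{sec:local}

\subsection{Local actions and labels}

Let $G\le\Aut(X^*)$ and $H\le\Aut(Y^*)$ be level-transitive groups generated by bounded automata. No branching is assumed in this subsection or the next. Let $f$ be a spatial isomorphism from $H$ to $G$, and set $\theta(t)=ftf^{-1}$.

For $w\in Y^*$, let $v(w)$ be the longest common prefix of the block $f(wY^\omega)$. The \emph{local action} $f_w$ is defined, as in \cite{GNS}, by
\[
f(w\xi)=v(w)\,f_w(\xi).
\]
It is a homeomorphism from $Y^\omega$ onto a clopen set $B_w\subset X^\omega$. Local actions of $f_w$ are defined in the same way, and $(f_w)_{w'}=f_{ww'}$.

For $t\in H$ we have $v(t(w))=\theta(t)(v(w))$. So $|v(w)|=m_n$ depends only on $n=|w|$. By uniform continuity, $m_n\to\infty$. Moreover,
\begin{equation}\label{eq:renorm}
f_{t(w)}\circ t|_w=\theta(t)|_{v(w)}\circ f_w .
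\end{equation}
We define the \emph{label} of $t$ at $w$ by
\[
\lambda(t,w)=\bigl(t|_w,\ \theta(t)|_{v(w)}\bigr)\in H\times G .
\]
It satisfies $\lambda(t't,w)=\lambda(t',t(w))\,\lambda(t,w)$. In particular,
\[
R_w=\{\lambda(t,w)\mid t\in H_w\}
\]
is a subgroup of $H\times G$, whose first projection is $H^w$. By \eqref{eq:renorm},
\begin{equation}\label{eq:graph}
f_w\circ q=k\circ f_w\qquad\text{for all }(q,k)\in R_w .
\end{equation}

\subsection{A bound independent of the isomorphism}

The words $\theta(s)$, $s\in S_H$, may be very long. The point of the next proposition is that their length affects only the level from which the bound holds.

\begin{prop}\label{prop:renorm}
Suppose that, on each level of $Y^*$, the map $w\mapsto v(w)$ is at most $M$-to-one. Set $A=1+a_H+Ma_G$. Then the following hold for all sufficiently long $w$.
\begin{enumerate}
\item The group $R_w$ is generated by its elements $(q,k)$ with $|q|\le6A$ and $|k|\le 6A$.
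\item Let $t=s_r\cdots s_1\in H_w$, with $s_i\in S_H$. Suppose that at most $b$ of the sections $s_i|_{s_{i-1}\cdots s_1(w)}$ are non-trivial. Then $(t|_w,k)\in R_w$ for some $k$ with $|k|\le3A|S_H|^{b+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
For each $s\in S_H$, fix an expression $\theta(s)=g_l\cdots g_1$ with $g_j\in S_G$. Let $D\subset H$ be the finite set consisting of $S_H$ and of all the elements $\theta^{-1}(g_j\cdots g_1)$, $0\le j\le l$. By \eqref{eq:nucleus} and because $m_n\to\infty$, for all large $n$ we have
\begin{equation}\label{eq:short}
\lambda(d^{\pm1},u)\in S_H\times S_G\qquad\text{for all }d\in D\text{ and }u\in Y^n .
\end{equation}

Fix such an $n$ and a word $w\in Y^n$. Let $\Sigma\subset Y^n$ consist of $w$ and of all the words $u$ such that an element of $S_H$ has a non-trivial section at $u$, or an element of $S_G$ has a non-trivial section at $v(u)$. By \eqref{eq:activity}, $|\Sigma|\le A$. We call $u\in Y^n$ \emph{near} if $d(u)\in\Sigma$ for some $d\in D$.

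If $u$ is not near, then $\lambda(s,u)=(1,1)$ for all $s\in S_H$. Indeed, $s|_u=1$ because $u\notin\Sigma$. Furthermore, $\theta(s)|_{v(u)}$ is the product of the sections of the $g_{j+1}$ at the words $g_j\cdots g_1(v(u))$. Each of these words is $v(d(u))$ for some $d\in D$, and $d(u)\notin\Sigma$. So all these sections are trivial.

Let $\mathcal G$ be the following labelled graph with vertex set $\Sigma$. There is an edge from $\sigma$ to $t(\sigma)$, labelled $\lambda(t,\sigma)$, whenever $t\in H$, $t(\sigma)\in\Sigma$, and both coordinates of $\lambda(t,\sigma)$ have length at most $3$. Every edge has a reverse edge with the inverse label. The label of a closed path at $w$ belongs to $R_w$.

Conversely, let $t=s_r\cdots s_1\in H_w$, and put $w_i=s_i\cdots s_1(w)$. Let $0=i_0<i_1<\dots<i_p=r$ be the indices $i$ for which $w_i$ is near. Choose $d_j\in D$ such that $\sigma_j=d_j(w_{i_j})\in\Sigma$, with $d_0=d_p=1$. Then $t=t_p\cdots t_1$, where
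\[
t_j=d_j\,s_{i_j}\cdots s_{i_{j-1}+1}\,d_{j-1}^{-1}
\]
sends $\sigma_{j-1}$ to $\sigma_j$. In this product, only three factors can contribute a non-trivial label, namely $d_{j-1}^{-1}$, $s_{i_{j-1}+1}$ and $d_j$. By \eqref{eq:short}, $\lambda(t_j,\sigma_{j-1})$ labels an edge of $\mathcal G$. Thus $\lambda(t,w)$ is the label of a closed path at $w$.

So $R_w$ is exactly the set of labels of closed paths at $w$. A spanning tree of the component of $w$ shows that it is generated by the labels of closed paths with at most $2A$ edges. This proves (1).

Under the hypothesis of (2), the first coordinate of the label of the path from $\sigma_0$ to $\sigma_j$ is $(d_js_{i_j}\cdots s_1)|_w$. It has length at most $b+1$. The pair formed by $\sigma_j$ and this coordinate therefore takes at most $A|S_H|^{b+1}$ values. Whenever a value is repeated, delete the part of the path between the two occurrences. This does not change the first coordinate of the total label. We end with a closed path that has fewer than $A|S_H|^{b+1}$ edges and whose label has first coordinate $t|_w$. This proves (2).
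\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}

Assume now that $G$ and $H$ are regular branch. Let $K\le G$ and $L\le H$ be given by Lemma~\ref{lem:findK}, and let $C$ be the constant of Lemma~\ref{lem:block} for $G$.

Each $B_w$ is a union of cylinders of depth $C$, and the blocks $v(w)B_w$ coming from one level are disjoint. So Proposition~\ref{prop:renorm} applies with $M=|X|^C$. The resulting constant $A$ does not depend on $f$.

The pair $(B_w,R_w)$ determines $f_w$. Indeed, suppose that $f_w$ and $f'_{w'}$ give the same pair, where $f'$ is any spatial isomorphism. By \eqref{eq:graph}, $f_w^{-1}f'_{w'}$ commutes with $H^w$, which contains $L$. It is thus the identity, by Lemma~\ref{lem:central}.

Let $\mathcal F$ be the set of the maps $f_w$, for all $f$ and $w$, such that conclusion (1) of Proposition~\ref{prop:renorm} holds. Such a map is determined by a subset of $X^C$ and a set of pairs of elements of length at most $6A$. Hence $\mathcal F$ has at most
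\[
N_0=2^{|X|^C}\cdot2^{(|S_G||S_H|)^{6A}}
\]
elements. For every $f$, it contains $f_w$ for all sufficiently long $w$. \qed

\section{Decidability of the isomorphism}\label{sec:decide}

We keep the hypotheses and the notation of the last subsection.

\subsection{Reduction to a common alphabet}

The $|Y|^n$ blocks $f(wY^\omega)$, $w\in Y^n$, form a partition of $X^\omega$, and $G$ permutes them transitively. Each has measure $|Y|^{-n}$, so
\begin{equation}\label{eq:measure}
|X|^{m_n}|Y|^{-n}=\mu(B_w).
\end{equation}
By Lemma~\ref{lem:block}, the right-hand side takes finitely many values. Comparing two levels with the same value, we see that $|X|$ and $|Y|$ have a common non-trivial power.

If they have none, the groups are not isomorphic, by Theorem~\ref{thm:rubin}. Otherwise we pass to powers of the alphabets and recompute the constants. From now on $X=Y$. Then \eqref{eq:measure} gives
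\begin{equation}\label{eq:lag}
n-C\le m_n\le n .
\end{equation}

A \emph{transducer} is a finite machine that writes a word each time it reads a letter. We call it \emph{balanced} if along every cycle it writes as many letters as it reads. Let $\mathcal T$ be the set of maps $X^\omega\to X^\omega$ computed by balanced transducers that have at most $N_0$ states and write at most $C+1$ letters per step. This is a finite, computable list.

For every spatial isomorphism $f$, we have $f_w\in\mathcal T$ for all sufficiently long $w$. Indeed, take as states the local actions of $f_w$. They belong to $\mathcal F$ by Theorem~\ref{thm:finite}. The two other conditions follow from \eqref{eq:lag}.

\subsection{Isomorphisms of small depth}

We now bound the level at which $\mathcal T$ is reached, for a suitable choice of $f$. Put
\[
I=[G:K]\cdot(|X|^C)!\qquad\text{and}\qquad N_1=2^{|X|^C}\cdot 2^I\cdot[H:L]^{I|S_G|}.
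\]

\begin{prop}\label{prop:pump}
If $G$ and $H$ are isomorphic, there are a spatial isomorphism $f$ and a word $w$ such that $|w|<N_1$ and $f_w\in\mathcal T$.
\end{prop}

\begin{proof}
Let $f$ be a spatial isomorphism and $w$ a word. Let $E_w\le G$ be the second projection of $R_w$. By \eqref{eq:graph}, $R_w$ is the graph of the homomorphism $k\mapsto f_w^{-1}kf_w$ from $E_w$ onto $H^w$. Let $\varepsilon_w:E_w\to H/L$ be its reduction modulo $L$. We call $(B_w,E_w,\varepsilon_w)$ the \emph{signature} of $w$. It determines $H^w$, since $L\le H^w$.

Let $K_1$ be the subgroup of $K$ fixing $X^C$ pointwise. It is normal in $G$, of index at most $I$. If $k\in K_1$, then $v(w)*k$ belongs to $G$ and preserves the block $v(w)B_w$, so $k\in E_w$. There are therefore at most $2^I$ possible groups $E_w$, each generated by at most $I|S_G|$ elements. Hence there are at most $N_1$ signatures.

Choose $(f,w)$ with $f_w\in\mathcal T$ and $|w|$ minimal. Suppose that $|w|\ge N_1$. Then $w=w_1w_2w_3$, where $w_2$ is non-empty and the words $w_1$ and $w_1w_2$ have the same signature. So
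\[
\alpha=f_{w_1}^{-1}\circ f_{w_1w_2}
\]
is a homeomorphism of $X^\omega$. It normalizes the group $H^{w_1}=H^{w_1w_2}$, and
\begin{equation}\label{eq:trivialmodL}
\alpha^{-1}q\alpha\in qL\quad\text{and}\quad\alpha q\alpha^{-1}\in qL\qquad\text{for all }q\in H^{w_1}.
\end{equation}

We spread $\alpha$ over the level $n=|w_1|$. For $u\in X^n$, choose $t_u\in H$ with $t_u(w_1)=u$, taking $t_{w_1}=1$. Put $r_u=t_u|_{w_1}$, and define a homeomorphism $\tilde\alpha$ by
\[
\tilde\alpha(u\xi)=u\,(r_u\alpha r_u^{-1})(\xi).
\]
Let $t\in H$ and $u\in X^n$. The element $q=r_{t(u)}^{-1}\,t|_u\,r_u$ is the section at $w_1$ of $t_{t(u)}^{-1}tt_u\in H_{w_1}$, so $q\in H^{w_1}$. We have
\[
\tilde\alpha^{-1}t\tilde\alpha(u\xi)=t(u)\,\bigl(r_{t(u)}\,\alpha^{-1}q\alpha\,r_u^{-1}\bigr)(\xi).
\]
By \eqref{eq:trivialmodL} and the normality of $L$, the map in parentheses belongs to $t|_uL$. Thus
\[
\tilde\alpha^{-1}t\tilde\alpha\in t\prod_{u\in X^n}u*L\subset H .
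\]
The same argument applies to $\tilde\alpha^{-1}$, so $\tilde\alpha$ normalizes $H$.

Consequently $f'=f\tilde\alpha$ is a spatial isomorphism, and $f'_{w_1}=f_{w_1}\alpha=f_{w_1w_2}$. It follows that $f'_{w_1w_3}=f_w\in\mathcal T$. This contradicts the minimality of $|w|$.
\end{proof}

The proposition controls $f$ on a single cylinder. An inner automorphism takes care of the others.

\begin{cor}\label{cor:list}
If $G$ and $H$ are isomorphic, some spatial isomorphism has the form
\begin{equation}\label{eq:candidate}
f'(u\xi)=g_u\bigl(v\,\varphi(r_u^{-1}(\xi))\bigr),\qquad u\in X^n,\ \xi\in X^\omega,
\end{equation}
where $|v|\le n<N_1$, $\varphi\in\mathcal T$, $g_u\in G$ with $|g_u|\le|X|^n$, and $r_u\in H$ with $|r_u|\le[H:L]$.
\end{cor}

\begin{proof}
Take $f$ and $w$ from Proposition~\ref{prop:pump}. Put $n=|w|$, $v=v(w)$ and $\varphi=f_w$. The group $G$ permutes the $|X|^n$ blocks $f(uX^\omega)$ transitively. So for each $u\in X^n$, some $g_u$ of length at most $|X|^n$ sends $f(wX^\omega)$ to $f(uX^\omega)$.

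The element $t_u=f^{-1}g_uf\in H$ sends $w$ to $u$. Write $t_u|_w=\ell_ur_u$, with $\ell_u\in L$ and $|r_u|\le[H:L]$. Then $\ell=\prod_uu*\ell_u$ belongs to $H$, so $f'=f\ell$ is a spatial isomorphism. Finally,
\[
f'(u\,r_u(\xi))=f(t_u(w\xi))=g_u(v\,\varphi(\xi)).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Formula \eqref{eq:candidate} gives a finite, computable list of continuous maps. It remains to decide whether a given map $f'$ of this list is a spatial isomorphism.

A relation on $X^\omega$ is \emph{regular} if it is accepted by a B\"uchi automaton reading its arguments synchronously. By B\"uchi's theorem \cite{Buc}, regular relations are effectively closed under Boolean operations and projections, and their emptiness is decidable.

In a balanced transducer, the lengths of the input and of the output differ by a computably bounded amount. So the map it computes has a regular graph. Hence the graph of $f'$ is regular, and we can decide whether $f'$ is bijective. If it is, it is a homeomorphism, and we can compute the graphs of the maps
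\[
f'sf'^{-1}\quad(s\in S_H)\qquad\text{and}\qquad f'^{-1}sf'\quad(s\in S_G).
\]

Let $g$ be one of these maps. It is a tree automorphism if and only if, for every $j$, sequences sharing their first $j$ letters have images sharing their first $j$ letters. This is decidable, again by B\"uchi's theorem. If $g$ is a tree automorphism, the graphs of its sections are residuals of the regular graph of $g$, so there are finitely many of them. A search then finds an automaton containing $g$.

Lemma~\ref{lem:member} now decides whether the maps of the first family belong to $G$ and those of the second family belong to $H$. This is exactly the condition $f'Hf'^{-1}=G$. By Corollary~\ref{cor:list}, the groups are isomorphic if and only if some map of the list passes the test. \qed

\section{Outer automorphism groups}\label{sec:out}

\begin{proof}[Proof of Corollary~\ref{cor:out}]
By Theorem~\ref{thm:rubin} and Lemma~\ref{lem:central}, $\Aut(G)$ is the normalizer of $G$ in the group of homeomorphisms of $X^\omega$. Let $\Lambda$ be a finitely generated subgroup of this normalizer containing $G$. We must show that $[\Lambda:G]$ is finite.

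A $G$-invariant partition into $|X|^n$ blocks is determined by its block containing a given point. By Lemma~\ref{lem:block}, the longest common prefix of this block has length between $n-C$ and $n$. So there are at most $(C+1)2^{|X|^C}$ such partitions. Therefore the subgroup of $\Lambda$ preserving the partition into cylinders of depth $n$ has index bounded independently of $n$. As $\Lambda$ is finitely generated, this subgroup is the same group $\Lambda'\ge G$ for all $n$ in some infinite set $J$.

For $n\in J$, let $\Gamma_n$ be the group of all $f\in\Lambda'$ such that $f_w\in G$ for every $w\in X^n$. These groups increase with $n$. Each of them contains $G$ with finite index, since $\prod_{w\in X^n}w*K\le G$.

We claim that their union has index at most $N_0|Q|$ in $\Lambda'$. Take $N_0|Q|+1$ elements $f^{(i)}$ of $\Lambda'$, a large $n\in J$, and a word $w\in X^n$. Let $w_i$ be the word defining the cylinder $f^{(i)}(wX^\omega)$, and choose $t_i\in G$ with $t_i(w_i)=w$. By Theorem~\ref{thm:finite}, there are $i\ne j$ with
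\[
f^{(i)}_w=f^{(j)}_w\qquad\text{and}\qquad\pi(t_i|_{w_i})=\pi(t_j|_{w_j}).
\]
After multiplying $t_j$ by an element of $w*K$, we may assume that $t_i|_{w_i}=t_j|_{w_j}$. Then $h=(t_jf^{(j)})^{-1}t_if^{(i)}$ is the identity on $wX^\omega$.

For $t\in G$, the map $h$ agrees on $t(w)X^\omega$ with $(hth^{-1})t^{-1}\in G$. So $h\in\Gamma_n$. Since $G$ is normal in $\Lambda'$, we get $(f^{(j)})^{-1}f^{(i)}\in\Gamma_n$, which proves the claim.

The union of the $\Gamma_n$ is thus finitely generated, and so it equals one of them. Hence $[\Lambda:G]$ is finite.
\end{proof}

\section{The self-replicating case}\label{sec:selfrep}

In this section the groups are self-replicating and generated by bounded automata, but they need not be regular branch. Lemma~\ref{lem:member} is no longer available, and we use the second part of Proposition~\ref{prop:renorm} instead.

\subsection{Conjugacy in the automorphism group of the tree}

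\begin{lem}\label{lem:b}
Let $H\le\Aut(X^*)$ be self-replicating and generated by a bounded automaton. One can compute an integer $b$ with the following property. For every word $w$ and every $s\in S_H$, we have $s=t|_w$ for some $t$ satisfying the hypothesis of Proposition~\ref{prop:renorm}(2).
\end{lem}

\begin{proof}
Consider the graph on $X^n$ with an edge from $u$ to $s(u)$, labelled $s|_u$, for each $s\in S_H$. Let $\Delta_n$ be obtained from it by contracting the edges labelled $1$ and identifying parallel edges with the same label. The graph on $X^n$ is connected, so \eqref{eq:activity} shows that $\Delta_n$ has at most $a_H$ vertices. The labels of the closed paths at any vertex of $\Delta_n$ form the group $H^w=H$.

The graph $\Delta_n$ determines $\Delta_{n+1}$, as follows. Replace each vertex $z$ by the pairs $(z,x)$, $x\in X$. Replace each edge $z\to z'$ labelled $k$ by the edges $(z,x)\to(z',k(x))$ labelled $k|_x$. Then contract and identify as before.

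So the isomorphism type of $\Delta_n$ is eventually periodic, and we can list all the types that occur. For each type, each vertex and each $s\in S_H$, search for a closed path with label $s$. Let $b$ be the greatest length found. These paths lift to closed paths on $X^n$ by inserting edges labelled $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
Suppose that $fHf^{-1}=G$ with $f\in\Aut(X^*)$. Then $f_w=f|_w$, and by self-replication $f_wHf_w^{-1}=G$ for every $w$. Apply Proposition~\ref{prop:renorm}(2), with $M=1$, and Lemma~\ref{lem:b} to both $f$ and $f^{-1}$. We obtain a computable $\ell$, independent of $f$, such that for all long $w$,
\[
|f_wsf_w^{-1}|\le\ell\quad(s\in S_H)\qquad\text{and}\qquad|f_w^{-1}sf_w|\le\ell\quad(s\in S_G).
\]

Let $F$ be the free group on $S_H$. Let $\Phi$ be the finite set of homomorphisms $\phi:F\to G$ such that $|\phi(s)|\le\ell$ for $s\in S_H$, and such that each element of $S_G$ is the image of a word of length at most $\ell$. Fix a letter $x_0$, and words $u_x\in F$ with $u_x(x_0)=x$. Draw an arrow $\phi\to\phi'$ in $\Phi$ if there is $\rho\in\Sym(X)$ such that:
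\begin{enumerate}
\item $\rho\circ s=\phi(s)\circ\rho$ on $X$, for all $s\in S_H$;
\item $\phi(u)|_{\rho(x_0)}=\phi'(u|_{x_0})$ for each of the words $u=u_{s(x)}^{-1}su_x$, with $s\in S_H$ and $x\in X$.
\end{enumerate}
This finite graph is computable. We show that it has an infinite path if and only if $G$ and $H$ are conjugate, which finishes the proof.

If $f$ exists as above, the conjugations by the maps $f_{x_0^n}$, for large $n$, form an infinite path.

Conversely, let $\phi_0\to\phi_1\to\cdots$ be an infinite path. We prove by induction on $j$ that, for every $i$, some automorphism $f$ of the tree truncated at level $j$ satisfies $fs=\phi_i(s)f$ for all $s\in S_H$. The case $j=0$ is trivial. Let $f'$ be such an automorphism for $\phi_{i+1}$ and level $j$, and let $\rho$ be attached to the arrow $\phi_i\to\phi_{i+1}$. For $\xi\in X^j$, set
\[
f\bigl(u_x(x_0\xi)\bigr)=\phi_i(u_x)\bigl(\rho(x_0)f'(\xi)\bigr).
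\]
By (1), $f$ induces $\rho$ on $X$, so it is an automorphism of the tree truncated at level $j+1$. Let $u=u_{s(x)}^{-1}su_x$. By (1), $\phi_i(u)$ fixes $\rho(x_0)$. By (2) and the induction hypothesis,
\begin{align*}
f\bigl(su_x(x_0\xi)\bigr)
&=\phi_i(u_{s(x)})\bigl(\rho(x_0)\,\phi_{i+1}(u|_{x_0})(f'(\xi))\bigr)\\
&=\phi_i(u_{s(x)}u)\bigl(\rho(x_0)f'(\xi)\bigr)
=\phi_i(s)f\bigl(u_x(x_0\xi)\bigr).
\end{align*}
This completes the induction. By compactness, some $f\in\Aut(X^*)$ satisfies $fsf^{-1}=\phi_0(s)$ for all $s\in S_H$. As $\phi_0$ is onto, $fHf^{-1}=G$.
\end{proof}

\subsection{Groups containing a level-transitive element}

\begin{proof}[Proof of Corollary~\ref{cor:odo}]
Let $G\le\Aut(X^*)$ and $H\le\Aut(Y^*)$ be two such groups, and put $d=|X|$ and $e=|Y|$. A level-transitive element of $G$ identifies $X^\omega$ with $\mathbb A=\varprojlim\mathbb Z/d^n\mathbb Z$, on which it acts by adding $1$. Any $G$-invariant partition into $k$ clopen sets is therefore the partition into the cosets of $k\mathbb A$. Let $\mathcal K$ be the set of integers $k$ for which such a partition exists. It is closed under least common multiples.

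Suppose that $G$ and $H$ are isomorphic, and let $f$ be given by Theorem~\ref{thm:rubin}. It sends the cylinders of depth $n$ to the cosets of $e^n\mathbb A$. So $d^n,e^n\in\mathcal K$ for all $n$. As these cosets separate points, $d$ and $e$ have the same prime divisors.

We claim that $d$ and $e$ have a common non-trivial power. If not, we can pass to powers of the alphabets so that every prime divisor has different exponents in $d$ and in $e$, with both inequalities occurring. Put
\[
k_1=\operatorname{lcm}(d,e)/d\qquad\text{and}\qquad k_2=\operatorname{lcm}(d,e)/e .
\]
These integers are coprime and greater than $1$, and every prime divisor of $d$ divides one of them.

The partition into $\operatorname{lcm}(d^n,e^n)$ cosets cuts a cylinder $vX^\omega$ of depth $n$ into $k_1^n$ pieces, which are permuted by $G_v$. Since $G^v=G$, we get $k_1^n\in\mathcal K$. The same argument for $H$ gives $k_2^n\in\mathcal K$. So $G$ acts coordinatewise on
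\[
\mathbb A=\varprojlim\mathbb Z/k_1^n\mathbb Z\times\varprojlim\mathbb Z/k_2^n\mathbb Z .
\]
The complement of a coset of $d\mathbb A$ projects onto both factors. An element of $G$ supported in such a coset is therefore trivial. This contradicts the fact that $G$ is weakly branch, and proves the claim.

We may thus answer negatively unless, after passing to powers, $X=Y$. In that case every spatial isomorphism sends cylinders of depth $n$ to cylinders of depth $n$, so it belongs to $\Aut(X^*)$. Theorem~\ref{thm:conj} concludes the proof.
\end{proof}

\section{Other decidability problems for automaton groups}\label{sec:open}

\subsection{Arbitrary bounded automata}

Is isomorphism decidable for all groups generated by bounded automata, or at least for all the self-replicating ones? Proposition~\ref{prop:renorm} applies to the latter as soon as $w\mapsto v(w)$ is boundedly finite-to-one. The main difficulty is Proposition~\ref{prop:pump}, whose count of signatures requires a branching subgroup of finite index.

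\subsection{Contracting groups}

Does Theorem~\ref{thm:main} extend to all contracting regular branch groups? Sections~\ref{sec:bounds} and~\ref{sec:decide} use boundedness only through Theorems~\ref{thm:contr} and~\ref{thm:finite}. However, without \eqref{eq:activity} the graph $\mathcal G$ has an unbounded number of vertices.

\subsection{Commensurability and complexity}

Is abstract commensurability decidable for the groups of Theorem~\ref{thm:main}? Our constants depend on the index of a branching subgroup, and they are not uniform over subgroups of finite index. They are also very large, and it would be useful to have an algorithm that runs in practice on small automata.

\end{document}
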